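\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
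\newcommand{\oP}{\overline{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\length}{\mathrm{length}\,}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\li}{\mathrm{Lie}\,}
\newcommand{\h}{\mathrm{H}}
\newcommand{\spec}{\mathrm{Spec}\,}

\begin{document}

\title[The Albanese cokernel over local fields]
{Extensions of Picard schemes and the Albanese cokernel over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14C25; 14K30; 14G20}

\keywords{zero-cycles, Albanese map, Picard schemes, abelian schemes, extensions, local fields}


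\begin{abstract}
Let $X$ be a smooth projective variety over a local field $k$ of arbitrary characteristic. If $X$ has good reduction, we compute the cokernel of the Albanese map on its zero-cycles: it is dual to the group of torsors under the closure of the Picard variety in the Picard scheme of the model, and it vanishes if and only if this closure is smooth. We deduce that the formula conjectured by Kai for this cokernel holds for all varieties with good reduction if and only if $k$ is $p$-adic with ramification index less than $p-1$. Without the hypothesis of good reduction the formula fails over every local field. We also prove that the cokernel is always finite, which was open in positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The study of the Albanese map over a local field goes back to S.~Lichtenbaum~\cite{Li}, who computed its cokernel for curves over $p$-adic fields. A proof valid in every characteristic was later given by S.~Saito~\cite{Sa}. Let $X$ be a smooth, projective and geometrically connected variety over a local field $k$, and let
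\[\alb_X: A_0(X) \longrightarrow \Alb_X(k)\]
be the Albanese map on the Chow group of zero-cycles of degree zero. Denote by $X^s$ the base change of $X$ to a separable closure of $k$ and by $\Gamma$ the absolute Galois group of $k$. Lichtenbaum's theorem says that, for a curve, $\Coker(\alb_X)$ is the Pontryagin dual of the group
\[N(X)=\Coker\big(\Pic(X^s)^\Gamma \longrightarrow \NS(X^s)^\Gamma\big).\]

In~\cite{K} W.~Kai proposes this duality as a conjectural formula in higher dimension over $p$-adic fields, and he proves it when $X$ has a smooth projective model whose Picard scheme is smooth. We call it \emph{Kai's formula}. Recently A.~Krishna and S.~Majumder have obtained it under the same hypotheses in positive characteristic (\cite{KM} Theorem 1.6). Both proofs rest on the theorem of Saito and Sato~\cite{SS} on the Brauer--Manin pairing, or on its analogue in positive characteristic. The finiteness of $\Coker(\alb_X)$ is due to Saito and Sujatha~\cite{SSu} in characteristic zero. In positive characteristic and dimension bigger than one, the first finiteness result is the one of~\cite{KM}, under the above hypotheses (see Remark 1.7 there).

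In this paper we compute the cokernel for every variety with good reduction and we determine over which fields Kai's formula is true. Let $S$ be the spectrum of the ring of integers of $k$, let $p$ and $q$ be the characteristic and the cardinality of the residue field, and let $e$ be the valuation of $p$, so that $e=\infty$ if $k$ has characteristic $p$. We prove the following statements (Theorems~\ref{duality}, \ref{order} and~\ref{surj} for the first, \ref{kai} for the second, \ref{finite} for the third).

\medskip

\textbf{Theorem A}: \emph{Let $\cX$ be a smooth projective model of $X$ over $S$, and let $\oP$ be the schematic closure of the Picard variety of $X$ in $\Pic_{\cX/S}$. Then $\Coker(\alb_X)$ is canonically the Pontryagin dual of $\h^1_{\mathrm{fppf}}(S,\oP)$. Its order is an explicit power of $q$, and it is trivial if and only if $\oP$ is smooth over $S$.}

\medskip

\textbf{Theorem B}: \emph{Kai's formula holds for all varieties over $k$ with good reduction if and only if $e<p-1$. Over every local field there is a variety $X$ such that $N(X)=0$ and $\alb_X$ is not surjective.}

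\medskip

\textbf{Theorem C}: \emph{The group $\Coker(\alb_X)$ is finite for every smooth, projective and geometrically connected variety $X$ over a local field.}

\medskip

Under the hypotheses of~\cite{K} and~\cite{KM} the scheme $\oP$ is smooth, and we recover their dualities with the additional information that both sides vanish (Corollary~\ref{smoothpic}). The case in which $\oP$ is not smooth is thus exactly the case in which a variety with good reduction has a non-trivial cokernel. We do not give a formula in the case of bad reduction. Our examples show that no formula can depend only on the Galois module $\Pic(X^s)$ and on the Picard variety (Remark~\ref{noformula}).

The proof of \textbf{Theorem A} does not use the theorem of Saito and Sato. By the Barsotti--Weil formula, a point of $\Alb_X(k)$ is an extension of the Picard variety by $\GG_m$. If the point comes from a zero-cycle, this extension prolongs to $\oP$ (Proposition~\ref{prolong}), which bounds the image of $\alb_X$ from above. For the opposite bound we realize $\oP$ as the kernel of a flat homomorphism of abelian $S$-schemes whose source is the Jacobian of a curve in $\cX$ (Proposition~\ref{resolution}). Local duality for abelian varieties shows that the two bounds coincide. The same restriction to a curve, performed over $k$, gives \textbf{Theorem C}.

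Concerning \textbf{Theorem B}, the positive part is a direct consequence of \textbf{Theorem A} and of Raynaud's exactness theorem for N\'eron models. The counterexamples are bundles over an abelian variety whose fibres are the complete intersections of Godeaux and Serre~\cite{Se}. Quotients of this kind, and homomorphisms of finite group schemes which degenerate on the special fibre, are a known source of pathologies: see Raynaud~\cite{R2} for Picard schemes and~\cite{BMS} \S 2 for integral $p$-adic cohomology.

\section*{Notation}

A \textbf{local field} $k$ is a complete discretely valued field with finite residue field $\kappa$. We denote by $O$ its ring of integers, by $\varpi$ a uniformizer and by $v_k$ the normalized valuation. The symbols $S,p,q,e,\Gamma$ have the same meaning as in the Introduction. The index $0$ denotes the special fibre of an $S$-scheme. Exact sequences, extensions and cohomology of commutative group schemes are taken in the category of abelian fppf sheaves. For an $S$-group scheme $\cG$, we write $\omega_{\cG}$ for the $O$-module of its invariant differentials.

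A \textbf{variety} over a field $F$ is a smooth, projective and geometrically connected $F$-scheme of positive dimension. A \textbf{good model} of a variety $X$ over $k$ is a smooth projective $S$-scheme with generic fibre $X$. Its special fibre is a variety over $\kappa$. We say that $X$ has \textbf{good reduction} if it has a good model.

The \textbf{Picard variety} of a variety $X$ over $F$ is $P_X=(\Pic^0_{X/F})_{\mathrm{red}}$. It is an abelian variety, even if $F$ is imperfect, and its dual $P_X^*$ is the \textbf{Albanese variety} $\Alb_X$ (\cite{FGA} Expos\'e 236 \S 3). Let $\cU$ be a Poincar\'e bundle on $(X\times P_X)_{\overline F}$. If a zero-cycle $z$ of degree zero becomes $\sum n_x[x]$ over $\overline F$, then $\alb_X(z)$ is the class of the line bundle $\bigotimes_x (\cU|_{\{x\}\times P_X})^{\otimes n_x}$.

We put $\NS(X^s)=\Pic(X^s)/P_X(k^s)$. The long exact sequence of Galois cohomology identifies $N(X)$ with the kernel of $\h^1(k,P_X)\rightarrow \h^1(\Gamma,\Pic(X^s))$.

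\section{Picard schemes and curves}

\subsection{The case of a base field}

We begin with a Lefschetz theorem for the whole scheme $\Pic^0$, which may be non-reduced. The argument is the classical one of Enriques, Severi and Zariski.

\begin{lem}\label{lefschetz}
Let $X$ be a variety of dimension $d\geq 2$ over a field $F$ and let $\cO(1)$ be an ample line bundle on $X$. For $m$ big enough, every smooth divisor $Y\in|\cO(m)|$ is a variety, and the restriction $\Pic^0_{X/F}\rightarrow \Pic^0_{Y/F}$ is a closed immersion.
\end{lem}

\begin{proof}
We can assume $F$ algebraically closed. For $L\in \Pic^0_{X/F}(F)$, the space $\h^1(X,L(-m))$ is dual to $\h^{d-1}(X,L^{-1}\otimes\Omega^d_X(m))$. These $L$ are the fibres of a line bundle over a scheme of finite type, and $d-1>0$. Hence, by Serre's vanishing theorem and base change, for $m$ big enough we have $\h^1(X,L(-m))=0$ for all $L$ at once. It follows that
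\begin{itemize}
\item $\h^0(X,L)\rightarrow \h^0(Y,L|_Y)$ is surjective for every $L\in \Pic^0_{X/F}(F)$;
\item $\h^1(X,\cO_X)\rightarrow \h^1(Y,\cO_Y)$ is injective.
\end{itemize}
The first property for $L=\cO_X$ shows that $Y$ is connected. It also shows that if $L|_Y$ is trivial, then $L$ has a non-zero section, and so $L$ is trivial because it is algebraically equivalent to zero. Thus the kernel of the restriction has only one point. By the second property its Lie algebra is zero. This kernel is therefore trivial, and a monomorphism of group schemes of finite type over a field is a closed immersion.
\end{proof}

Applying repeatedly this Lemma and Bertini's theorem, we find in every variety $X$ over $k$ a smooth geometrically connected curve $i:C\hookrightarrow X$, with Jacobian $J$, such that the restriction $u:P_X\rightarrow J$ is a closed immersion. Denote by $u^*:J^*\rightarrow \Alb_X$ the dual homomorphism. We will use two standard facts.
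\begin{itemize}
\item By functoriality, $\alb_X\circ i_*=u^*\circ \alb_C$.
\item Via the autoduality of $J$, the map $\alb_C$ is the natural injection $\Pic^0(C)\rightarrow J(k)$. Its cokernel embeds in $\Ker(\Br(k)\rightarrow \Br(C))$. This is a subgroup of $\QQ/\ZZ$ killed by the degree of every zero-cycle on $C$. So $\Coker(\alb_C)$ is finite, and it is trivial if $C$ has a zero-cycle of degree one.
\end{itemize}

\begin{thm}\label{finite}
Let $X$ be a variety over a local field $k$. The group $\Coker(\alb_X)$ is finite.
\end{thm}

\begin{proof}
Choose $C$ as above and let $Q=J/P_X$. For every abelian variety $B$ we have $\uHom(B,\GG_m)=0$ and $\uExt^1(B,\GG_m)=B^*$ (\cite{SGA7} Expos\'e VII 1.3.8 and Expos\'e VIII 3.2). Hence the sequence
\[0\longrightarrow Q^*\longrightarrow J^*\stackrel{u^*}{\longrightarrow} \Alb_X\]
is exact. Counting dimensions we see that $u^*$ is surjective, and so it is smooth, its kernel being smooth. By the implicit function theorem $u^*(J^*(k))$ is open in the compact group $\Alb_X(k)$, and therefore it has finite index. Since $\Coker(\alb_C)$ is finite, already the image of $A_0(C)$ has finite index in $\Alb_X(k)$.
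\end{proof}

\subsection{The case of a good model}

Let $X$ be a variety over $k$ with a good model $\cX$, and write $P=P_X$.

\begin{lem}\label{curve}
There is a closed subscheme $\cC\subset\cX$, which is a good model of a curve $C$, such that $\Pic^0_{\cX_0/\kappa}\rightarrow \Pic^0_{\cC_0/\kappa}$ is a closed immersion. The curve $C$ has a zero-cycle of degree one.
\end{lem}

\begin{proof}
Embed $\cX$ in a projective space over $S$ and assume $\dim X\geq 2$. According to~\cite{P} Theorem 1.1, in every big enough degree there is a form over $\kappa$ which cuts out a smooth divisor of $\cX_0$. Lift this form to $O$. The subscheme of $\cX$ that it defines is smooth over $S$ along its special fibre, by the Jacobian criterion, and hence everywhere, because it is proper. By Lemma~\ref{lefschetz} its special fibre is geometrically connected, and so is its generic fibre. The first assertion now follows from Lemma~\ref{lefschetz} by induction on the dimension.

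By the Weil bounds, $\cC_0$ has points over all extensions of $\kappa$ of big enough degree. Hensel's lemma gives points of $C$ over two extensions of $k$ of coprime degrees.
\end{proof}

We fix such a curve and we denote by $\cJ=\Pic^0_{\cC/S}$ its Jacobian, an abelian $S$-scheme with generic fibre $J$. By~\cite{BLR} 8.2 Theorem 1 and 8.4 Theorems 3 and 4, $\Pic_{\cX/S}$ is a separated $S$-scheme and $\Pic^\tau_{\cX/S}$ is an open and closed subgroup scheme, proper over $S$. The schematic closure $\oP$ of $P$ in $\Pic_{\cX/S}$ is therefore a proper and flat $S$-group scheme. Its formation commutes with finite extensions of $k$.

\begin{prop}\label{resolution}
\begin{enumerate}
\item Restriction to $\cC$ defines an exact sequence
\begin{equation}\label{seq}
0\longrightarrow \oP\longrightarrow \cJ\longrightarrow \cQ\longrightarrow 0,
\end{equation}
where $\cQ$ is an abelian $S$-scheme.
\item The N\'eron model $\cP$ of $P$ is an abelian $S$-scheme, and the identity of $P$ extends to a homomorphism $\nu:\cP\rightarrow \oP$ which is surjective on the underlying sets.
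\end{enumerate}
\end{prop}

\begin{proof}
(1) The ring $\h^0(\oP,\cO)$ is finite over $O$ and contained in $\h^0(P,\cO)=k$, so it is $O$. By Zariski's connectedness theorem $\oP_0$ is connected, and hence it is a closed subscheme of $\Pic^0_{\cX_0/\kappa}$. Restriction to $\cC$ thus sends $\oP$ to $\cJ$, and by Lemma~\ref{curve} it is a closed immersion on the special fibres. Both schemes being proper over $S$, it is a closed immersion (\cite{EGAIII} Proposition 4.6.7). Since $\oP$ is flat, the quotient $\cQ=\cJ/\oP$ is a scheme (\cite{An} Theorem 4.C). It is separated and it is the image of $\cJ$ under a faithfully flat homomorphism. So it is smooth and proper with connected fibres.

(2) An abelian subvariety of $J$ has good reduction (\cite{ST} \S 1). The inclusion $P\rightarrow J$ extends to $\cP\rightarrow\cJ$, and this homomorphism factors through $\oP$ because $\cP$ is flat. Its image is closed and contains the dense subset $P$ of $\oP$.
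\end{proof}

We denote by $Q=J/P$ the generic fibre of $\cQ$.

\begin{cor}\label{torsors}
Restriction to the generic fibre is injective on $\h^1(S,\oP)$, and it gives identifications
\[\h^1(S,\oP)=\Coker\big(J(k)\rightarrow Q(k)\big)=\Ker\big(\h^1(k,P)\rightarrow \h^1(k,J)\big).\]
Moreover $N(X)\subseteq \h^1(S,\oP)$ inside $\h^1(k,P)$.
\end{cor}

\begin{proof}
We have $\h^1(S,\cJ)=\h^1(\kappa,\cJ_0)=0$ by~\cite{G} Theorem 11.7 and Lang's theorem~\cite{La}. By properness $\cJ(O)=J(k)$ and $\cQ(O)=Q(k)$. The identifications follow by comparing the long exact sequences of~(\ref{seq}) over $S$ and over $k$.

An element of $N(X)$ vanishes in $\h^1(\Gamma,\Pic(X^s))$, and so in $\h^1(\Gamma,\Pic(C^s))$. Since $C$ has a zero-cycle of degree one, $\h^1(k,J)$ injects into this last group.
\end{proof}

\section{Extensions and the Albanese cokernel}

We keep the notation of the previous subsection. For an abelian variety $B$ over $k$, the Barsotti--Weil isomorphism $\Ext^1(B,\GG_m)\cong B^*(k)$ sends an extension to the class of its underlying $\GG_m$-torsor. A point $b\in B^*(k)$ has therefore a connecting homomorphism $\partial_b:\h^1(k,B)\rightarrow \h^2(k,\GG_m)=\QQ/\ZZ$. According to Tate and Milne (\cite{Mi} I Corollary 3.4 and III Theorem 7.8), the pairing
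\[B^*(k)\times \h^1(k,B)\longrightarrow \QQ/\ZZ,\qquad \langle b,\eta\rangle=\partial_b(\eta),\]
is a Pontryagin duality between a compact group and a discrete group. By construction, for a homomorphism $u:B'\rightarrow B$ we have $\langle u^*b,\eta\rangle=\langle b,u_*\eta\rangle$.

\subsection{The extension attached to a zero-cycle}

We say that a point of $\Alb_X(k)=\Ext^1(P,\GG_m)$ \textbf{prolongs to} $\oP$ if it lies in the image of $\Ext^1(\oP,\GG_{m,S})$.

\begin{prop}\label{prolong}
For every zero-cycle $z$ of degree zero on $X$, the point $\alb_X(z)$ prolongs to $\oP$.
\end{prop}

\begin{proof}
Write $z=\sum n_i[x_i]$. The spectrum $S_i$ of the ring of integers of $k(x_i)$ is finite and flat over $S$ of degree $[k(x_i):k]$, and $x_i$ extends to a morphism $\sigma_i:S_i\rightarrow\cX$. For an $S$-scheme $T$ and a line bundle $\cL$ on $\cX\times_S T$, consider the line bundle on $T$
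\[\cL[z]=\bigotimes_i \Nm_{S_i\times_S T/T}(\sigma_i^*\cL)^{\otimes n_i}.\]
This construction commutes with base change and with tensor products. An automorphism of $\cL$ is a unit $\lambda$ of $T$, and it acts on $\cL[z]$ by $\lambda^{\deg z}=1$.

Let $\cF$ be the fppf sheaf associated to the presheaf of isomorphism classes of pairs $(\cL,t)$, where $t$ is a trivialization of $\cL[z]$. It is an abelian sheaf for the tensor product. Because automorphisms act trivially, two pairs $(\cL,t)$ and $(\cL,t')$ are isomorphic only if $t=t'$. Forgetting $t$ we get then an exact sequence
\[0\longrightarrow \GG_{m,S}\longrightarrow \cF\longrightarrow \Pic_{\cX/S}\longrightarrow 0.\]
If $T\rightarrow\Pic_{\cX/S}$ is defined by a line bundle $\cL$, the pull-back to $T$ of the $\GG_m$-torsor $\cF$ is the torsor of trivializations of $\cL[z]$.

It remains to check that the restriction of $\cF$ to $P$ corresponds to $\alb_X(z)$, and it is enough to do this over $\overline k$. Take $T=P_{\overline k}$ and $\cL=\cU$. Let $Z$ be a connected component of $\spec(k(x_i)\otimes_k\overline k)$, of length $n$ and supported at the point $x$. Filtering $\cO_Z$ by ideals with quotients of length one, we see that $\Nm_{Z\times T/T}(\cU)\cong(\cU|_{\{x\}\times T})^{\otimes n}$. Hence $\cU[z]$ is the line bundle which defines $\alb_X(z)$. The restriction of $\cF$ to $\oP$ is the required extension.
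\end{proof}

\subsection{The duality}

\begin{thm}\label{duality}
The following subgroups of $\Alb_X(k)$ coincide:
\begin{description}
\item[$(a)$] the image $I_C$ of $A_0(C)$;
\item[$(b)$] the image $I_X$ of $A_0(X)$;
\item[$(c)$] the group $I$ of points which prolong to $\oP$;
\item[$(d)$] the orthogonal of the subgroup $H=\h^1(S,\oP)$ of $\h^1(k,P)$.
\end{description}
In particular, there is a perfect pairing of finite groups
\[\Coker(\alb_X)\times \h^1(S,\oP)\longrightarrow \QQ/\ZZ.\]
\end{thm}

\begin{proof}
Clearly $I_C\subseteq I_X$, and $I_X\subseteq I$ by Proposition~\ref{prolong}. If $a\in I$ and $\eta\in H$, the class $\partial_a(\eta)$ comes from $\h^2(S,\GG_m)=\Br(\kappa)=0$. Hence $I\subseteq H^\perp$.

Since $C$ has a zero-cycle of degree one, $I_C=u^*(J^*(k))$, where $u:P\rightarrow J$ is the restriction. This group is compact, and so closed. A class $\eta\in\h^1(k,P)$ is orthogonal to it if and only if $u_*\eta$ is orthogonal to $J^*(k)$, i.e. if and only if $u_*\eta=0$. By Corollary~\ref{torsors} this means that $I_C^\perp=H$. Pontryagin duality gives $I_C=H^\perp$, and so the four groups are equal. The finiteness is Theorem~\ref{finite}.
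\end{proof}

\subsection{The order of the cokernel}

The homomorphism $\nu$ of Proposition~\ref{resolution} induces a map of finitely generated $O$-modules $\rho:\omega_{\oP}\rightarrow\omega_{\cP}$, which becomes an isomorphism over $k$. We put
\[c(\cX)=\length\Ker(\rho)-\length\Coker(\rho).\]

\begin{thm}\label{order}
The group $\Coker(\alb_X)$ has order $q^{c(\cX)}$.
\end{thm}

\begin{proof}
By Theorem~\ref{duality} and Corollary~\ref{torsors}, we have to compute the index in $Q(k)$ of the image $U$ of $J(k)$. Denote by $\Lambda_P$ and $\Lambda_Q$ the kernel and the image of $\li\cJ\rightarrow\li\cQ$. Since $J\rightarrow Q$ is smooth, they are lattices in $\li P$ and $\li Q$. From~(\ref{seq}) we get the exact sequence
\[0\longrightarrow\omega_{\cQ}\longrightarrow\omega_{\cJ}\longrightarrow\omega_{\oP}\longrightarrow 0.\]
Dualizing it we find $\Lambda_P=\Hom_O(\omega_{\oP},O)$ and $\li\cQ/\Lambda_Q=\Ext^1_O(\omega_{\oP},O)$. As $\Ker(\rho)$ is the torsion submodule of $\omega_{\oP}$, it follows that
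\[[\li\cQ:\Lambda_Q]=q^{\tau},\qquad [\Lambda_P:\li\cP]=q^{\delta},\]
where $\tau$ and $\delta$ are the lengths of $\Ker(\rho)$ and $\Coker(\rho)$.

Let $\cB$ be an abelian $S$-scheme with generic fibre $B$. A lattice $\Lambda$ in $\li B$ determines up to a unit an invariant form of top degree on $B$, and so a Haar measure $\mu_\Lambda$ on $B(k)$. If $\Lambda'\subseteq\Lambda$ we have $\mu_{\Lambda'}=[\Lambda:\Lambda']\,\mu_\Lambda$. For $\Lambda=\li\cB$ the total volume is $w(\cB)=q^{-\dim B}\,\#\cB(\kappa)$ (\cite{W} Theorem 2.2.5). The submersion $J(k)\rightarrow Q(k)$ identifies $J(k)/P(k)$ with the open subgroup $U$, and Fubini's theorem gives
\[w(\cJ)=\mu_{\Lambda_P}(P(k))\cdot\mu_{\Lambda_Q}(U)
=q^{-\delta}\,w(\cP)\cdot\frac{q^{\tau}\,w(\cQ)}{[Q(k):U]}.\]
Now $J$ is isogenous to $P\times Q$, so $\cJ_0$ is isogenous to $\cP_0\times\cQ_0$. Isogenous abelian varieties over $\kappa$ have the same number of points. Hence $w(\cJ)=w(\cP)\,w(\cQ)$ and $[Q(k):U]=q^{\tau-\delta}$.
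\end{proof}

\begin{thm}\label{surj}
The following conditions are equivalent:
\begin{description}
\item[$(i)$] $\alb_X$ is surjective;
\item[$(ii)$] $\oP$ is smooth over $S$;
\item[$(iii)$] the homomorphism $\cP_0\rightarrow\Pic_{\cX_0/\kappa}$ induced by $\nu$ is a closed immersion.
\end{description}
If they hold, then $N(X)=0$.
\end{thm}

\begin{proof}
$(ii)\Leftrightarrow(iii)$: If $\oP$ is smooth, it is an abelian scheme, hence the N\'eron model of $P$, and $\nu$ is an isomorphism. Conversely, $(iii)$ implies that $\nu$ is a closed immersion (\cite{EGAIII} Proposition 4.6.7). Then $\nu$ is an isomorphism, by definition of the schematic closure.

$(ii)\Rightarrow(i)$: If $\nu$ is an isomorphism, then $c(\cX)=0$.

$(i)\Rightarrow(ii)$: By Theorem~\ref{order} we have $c(\cX)=0$. This integer does not change under unramified extensions of $k$, and the curve $\cC$ keeps its properties after such an extension. Therefore, by the proof of Theorem~\ref{order}, $J(k')\rightarrow Q(k')$ is surjective for every finite unramified extension $k'$ of $k$. In other words $\cJ(R)\rightarrow\cQ(R)$ is surjective, where $R$ is the strict henselization of $O$.

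For a smooth $S$-group scheme $\cB$ we identify $\li\cB\otimes\overline\kappa$ with the kernel of $\cB(R/\varpi^2)\rightarrow\cB(\overline\kappa)$. Let $\xi\in\li\cQ\otimes\overline\kappa$. Lift it to $y\in\cQ(R)$, and lift $y$ to $x\in\cJ(R)$. The reduction of $x$ lies in $\oP(\overline\kappa)$. By Proposition~\ref{resolution} (2) and Hensel's lemma, it is the reduction of $\nu(x')$ for some $x'\in\cP(R)$. The point $x-\nu(x')$ reduces to zero and it maps to $y$. Its class modulo $\varpi^2$ is then an element of $\li\cJ\otimes\overline\kappa$ which maps to $\xi$. Hence $\li\cJ\rightarrow\li\cQ$ is surjective, the homomorphism $\cJ\rightarrow\cQ$ is smooth, and so is its kernel $\oP$.

The last assertion follows from Theorem~\ref{duality} and Corollary~\ref{torsors}.
\end{proof}

\begin{rem}
The Picard varieties of $X$ and of $\cX_0$ have the same dimension, namely half of the first Betti number. Condition $(iii)$ therefore says that the formation of the Picard variety, or dually of the Albanese variety, commutes with reduction. By condition $(ii)$, the Albanese map is surjective over one finite extension of $k$ if and only if it is surjective over all of them.
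\end{rem}

The next statement contains the dualities of~\cite{K} and of~\cite{KM} Theorem 1.6.

\begin{cor}\label{smoothpic}
If $\Pic_{\cX/S}$ is smooth over $S$, then $\Coker(\alb_X)=N(X)=0$.
\end{cor}

\begin{proof}
The scheme $\Pic_{\cX/S}$ is regular and $P$ is a connected component of its generic fibre. Hence $\oP$ is a connected component of $\Pic_{\cX/S}$, and so it is smooth.
\end{proof}

For number fields, the following consequence is already in~\cite{K}.

\begin{cor}
Let $X$ be a variety over a global field $F$. The product of the groups $\Coker(\alb_{X_{F_v}})$ over the non-archimedean places $v$ of $F$ is finite.
\end{cor}

\begin{proof}
Each factor is finite by Theorem~\ref{finite}. Outside finitely many places, $X$ spreads out to a smooth projective scheme and $P_X$ spreads out to a closed abelian subscheme of its Picard scheme. At these places the factor is trivial by Theorem~\ref{surj}.
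\end{proof}

\section{Kai's formula}

\subsection{The case in which the ramification is small}

We use the following consequence of Raynaud's results~\cite{R1} on finite group schemes (\cite{BLR} 7.5 Theorem 4): if $e<p-1$, a closed immersion of abelian varieties over $k$ with good reduction extends to a closed immersion of their N\'eron models.

\begin{prop}\label{small}
Assume $e<p-1$. If $X$ has good reduction, then $\Coker(\alb_X)=N(X)=0$.
\end{prop}

\begin{proof}
The homomorphism $\cP\rightarrow\cJ$ is a closed immersion. Hence so is $\nu$, and we apply Theorem~\ref{surj}.
\end{proof}

\subsection{Bundles of complete intersections over abelian varieties}

Let $G$ be a cyclic group of prime order $\ell$. The case $\ell=p$ is allowed. We first recall the construction of Godeaux and Serre~\cite{Se}, in the form that we need over $S$.

\begin{lem}\label{GS}
There is a linear action of $G$ on a projective space $\PP^n_S$ and a $G$-stable complete intersection $\cY\subset\PP^n_S$, smooth over $S$ of relative dimension $3$, on which $G$ acts freely.
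\end{lem}

\begin{proof}
Let $\PP^n_S$ be the projective space of the sum of four copies of the regular representation of $G$ over $O$, so that $n=4\ell-1$. Over any field, the eigenspaces of a generator of $G$ in the regular representation have dimension one. Hence the fixed locus of $G$ has fibres of dimension $3$. Let $W=\PP^n_S/G$, embedded in a projective space over $S$, and let $\Sigma\subset W$ be the image of the fixed locus. Over $W\setminus\Sigma$ the quotient map is a $G$-torsor, and so $W\setminus\Sigma$ is smooth over $S$.

By~\cite{P} Theorem 1.2, a smooth quasi-projective scheme over $\kappa$ has a smooth section by a hypersurface which avoids a given finite set of closed points of the ambient space. We apply this $n-3$ times, starting from $(W\setminus\Sigma)_0$. At each step we avoid one point of every irreducible component of what remains of $\Sigma_0$. Since $n-3\geq 4$, we obtain $n-3$ forms which cut out in $W_0$ a smooth scheme of dimension $3$ disjoint from $\Sigma_0$. Lift these forms to $O$. As in the proof of Lemma~\ref{curve}, they define a closed subscheme $\cZ\subset W$ which is disjoint from $\Sigma$ and smooth over $S$. Its inverse image $\cY$ in $\PP^n_S$ is a $G$-torsor over $\cZ$, and it is defined by $n-3$ forms.
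\end{proof}

Let $Y$ and $Z$ be the generic fibres of $\cY$ and $\cZ=\cY/G$. Being a smooth complete intersection of dimension $3$, the scheme $Y$ is a variety, $\h^1(Y,\cO_Y)=0$, and its geometric Picard group is generated by $\cO(1)$ (\cite{SGA2} Expos\'e XII Corollary 3.7).

Let $E$ be an abelian variety over $k$ with a point $s\in E(k)$ of order $\ell$. We let a generator of $G$ act on $E$ by translation by $s$, and we put
\begin{equation}\label{bundle}
A=E/G,\qquad X=(E\times Y)/G.
\end{equation}
Then $X$ is a variety, and the first projection induces a morphism $f:X\rightarrow A$.

\begin{prop}\label{picbundle}
The pull-back $f^*$ identifies $A^*$ with $P_X$, and
\[\Pic(X^s)\cong\Pic(A^s)\oplus\ZZ\]
as $\Gamma$-modules, with trivial action on $\ZZ$. In particular $\Alb_X=A$, $\alb_X=\alb_A\circ f_*$ and $N(X)=N(A)$.
\end{prop}

\begin{proof}
After the \'etale base change $E\rightarrow A$, the morphism $f$ becomes the projection $E\times Y\rightarrow E$. Hence $f_*\cO_X=\cO_A$ universally, and $\mathrm{R}^1f_*\cO_X=0$. The first equality implies that $f^*:A^*\rightarrow\Pic^0_{X/k}$ is a monomorphism. The two together give $\dim\h^1(X,\cO_X)=\dim A$. So $f^*$ is an isomorphism from $A^*$ onto $P_X$.

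The action of $G$ being linear, the pull-back of $\cO(1)$ to $E\times Y$ descends to a line bundle $\cH$ on $X$. Let $L$ be a line bundle on $X^s$. Since $\Pic_{Y/k}$ is the constant group scheme $\ZZ$, there is a unique integer $m$ such that $L\otimes\cH^{-m}$ is trivial on all geometric fibres of $f$. By cohomology and base change, $L\otimes\cH^{-m}$ is the pull-back of a unique line bundle on $A^s$. This gives the decomposition of $\Pic(X^s)$, and the other assertions follow.
\end{proof}

\subsection{The case in which the ramification is large}

\begin{prop}\label{large}
Assume $e\geq p-1$. There is a variety $X$ over $k$ with good reduction such that $N(X)=0$ and $\Coker(\alb_X)$ has order at least $q$.
\end{prop}

\begin{proof}
By~\cite{TO} \S 2, for every $a\in O$ dividing $p$ the scheme $\spec O[x]/(x^p-ax)$ carries a structure of commutative group scheme of order $p$, with unit section $x=0$. By hypothesis we can take $a=\varpi^{p-1}$. Denote by $\cG$ the resulting group scheme. The equation $x=\varpi$ defines a point $s\in\cG(O)$ of order $p$, which generates the generic fibre of $\cG$ and whose reduction is zero.

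According to a theorem of Raynaud (\cite{BBM} Theorem 3.1.1), $\cG$ is a closed subgroup scheme of a projective abelian $S$-scheme $\cE$. Apply~(\ref{bundle}) with $\ell=p$ to the generic fibre $E$ of $\cE$ and to the point $s$. Since $G$ acts freely on $\cY$, the scheme
\[\cX=(\cE\times_S\cY)/G\]
is a good model of $X$, and this quotient commutes with base change. The abelian scheme $\cA=\cE/\cG$ is a good model of $A$, and $f$ extends to a morphism $\cX\rightarrow\cA$. By Proposition~\ref{picbundle} we have $\cP=\cA^*$. The homomorphism $\cP\rightarrow\Pic_{\cX/S}$ given by $\nu$ is the pull-back along $\cX\rightarrow\cA$, because this is true on the generic fibre and $\Pic_{\cX/S}$ is separated.

On the special fibre $G$ acts trivially on $\cE_0$. Hence $\cX_0=\cE_0\times\cZ_0$, and $\cX_0\rightarrow\cA_0$ factors through the isogeny $\cE_0\rightarrow\cA_0$ of degree $p$. The kernel of $\cP_0\rightarrow\Pic_{\cX_0/\kappa}$ then contains the kernel of the dual isogeny, which has order $p$. By Theorem~\ref{surj} the map $\alb_X$ is not surjective, and by Theorem~\ref{order} its cokernel has order at least $q$.

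Finally $\alb_A$ is surjective and $A$ has good reduction, so $N(A)=0$ by Theorem~\ref{surj}. Proposition~\ref{picbundle} gives $N(X)=0$.
\end{proof}

\subsection{The case of bad reduction}

\begin{prop}\label{bad}
Assume that $k$ has characteristic zero. There is a variety $X$ of dimension $4$ over $k$ such that $N(X)=0$ and $\Coker(\alb_X)$ has even order.
\end{prop}

\begin{proof}
Apply~(\ref{bundle}) with $\ell=2$ to the Tate curve $E=\GG_m/\varpi^{\ZZ}$ and to the point $s=-1$. Then $A$ is the Tate curve $\GG_m/\varpi^{2\ZZ}$, and $E\rightarrow A$ is induced by squaring. The group $\NS(A^s)$ is generated by the class of the origin, so $N(X)=N(A)=0$.

Let $x$ be a closed point of $X$ with residue field $L$, and let $a\in L^\times$ represent $f(x)\in A(L)$. The fibre over $x$ of the $G$-torsor $E\times Y\rightarrow X$ has two descriptions.
\begin{itemize}
\item It is the fibre of $E\rightarrow A$ over $f(x)$, i.e. the torsor of the square roots of $a$.
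\item It is the fibre of $Y\rightarrow Z$ over a point of $Z(L)$. This point extends to $\cZ$ by properness, and $\cY\rightarrow\cZ$ is \'etale, so the torsor is unramified.
\end{itemize}
Therefore $v_L(a)$ is even, and so is its multiple $v_k(\Nm_{L/k}(a))$. The sum of the conjugates of $f(x)$ is the class of $\Nm_{L/k}(a)$ in $A(k)=k^\times/\varpi^{2\ZZ}$. Hence the image of $\alb_X$ lies in the kernel of the surjection $A(k)\rightarrow\ZZ/2\ZZ$ induced by $v_k$.
\end{proof}

\begin{thm}\label{kai}
Let $k$ be a local field. Kai's formula holds for all varieties over $k$ with good reduction if and only if $e<p-1$. In every case there is a variety $X$ over $k$ such that $N(X)=0$ and $\Coker(\alb_X)\neq 0$.
\end{thm}

\begin{proof}
The first assertion follows from Propositions~\ref{small} and~\ref{large}. For the second we use Proposition~\ref{bad} in characteristic zero, and Proposition~\ref{large} in characteristic $p$, where $e=\infty$.
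\end{proof}

\begin{rem}\label{noformula}
Let $X$ be one of the varieties of Propositions~\ref{large} and~\ref{bad}. By Proposition~\ref{picbundle}, $X$ and $A\times\PP^1$ have the same Picard variety and, compatibly with it, the same geometric Picard group as a Galois module. But the Albanese map of $A\times\PP^1$ is surjective. These data therefore do not determine the Albanese cokernel, not even among varieties with good reduction when $e\geq p-1$.
\end{rem}

\end{document}
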